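\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vk}{\varkappa}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}

\title{Lavrentiev's phenomenon for smooth and tame integrands:\\ the dimensional threshold restored}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study functionals $\int M(x,|\nabla u|)\,dx$ in $\R^n$ with $(p,q)$-growth and no special structure. For $p>n$, smooth dependence on $x$ excludes the Lavrentiev gap for every $q$, and under $C^s$-dependence the exact range is $q\le p+s\frac{p-1}{n-1}$, for every $s>0$. For $p<n$ the gap can occur even when $M$ is a polynomial in $x$. The positive result comes from a new sufficient condition, which also covers discontinuous subanalytic coefficients. Finally, we find all exponents for which a double phase functional with a tame weight can have a gap.
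\end{abstract}

\section{Introduction}

This paper concerns the functional
\begin{equation}\label{eq:F}
\cF[u]=\int_\Omega M(x,|\nabla u|)\,dx
\end{equation}
on a bounded Lipschitz domain $\Omega\subset\R^n$, $n\ge2$. The integrand $M:\Omega\times[0,\infty)\to[0,\infty)$ is measurable in $x$, convex in $t$, and for some $p>1$ and $L>2$ it satisfies
\begin{equation}\label{eq:M}
\big(2+\tfrac1L\big)M(x,t)\le M(x,2t)\le LM(x,t),\qquad M(x,1)\le L,\qquad M(x,t)\ge t^p\ \text{ for }t\ge1 .
\end{equation}
The first condition says that $M$ and its conjugate are doubling. The best known examples are the double phase integrand $t^p+a(x)t^q$ and the variable exponent integrand $t^{p(x)}$.

The energy space is
\[
W(\Omega)=\big\{v\in W^{1,1}_0(\Omega):\ \cF[v]<\infty\big\},
\]
with the Luxemburg norm. Given $u_0\in W^{1,1}(\Omega)$ of finite energy, we say that there is a \emph{Lavrentiev gap} if
\begin{equation}\label{eq:gap}
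\inf_{v\in u_0+W(\Omega)}\cF[v]<\inf_{v\in u_0+C_c^\infty(\Omega)}\cF[v].
\end{equation}

The first examples of \eqref{eq:gap} for such functionals are Zhikov's checkerboards \cite{Zh86,Zh95} and their extension \cite{ELM}. In all of them the exponents lie on opposite sides of the dimension. Zhikov and H\"ast\"o asked whether this is necessary. Balci, Diening and Surnachev \cite{BDS} showed that it is not. Using Cantor sets, they built a double phase functional with a gap and with $a\in C^s$ whenever $q>p+s\max\{1,\frac{p-1}{n-1}\}$.

For $s\le1$ the complementary range is free of gaps, by \cite{BGS} when $p\le n$ and by H\"ast\"o and Ok \cite{HO} when $p>n$. To treat distant exponents, Borowski, Chlebicka, De Filippis and Miasojedow \cite{BCFM} introduced the class $\cZ^\vk$, $\vk>0$, of weights with $a(x)\le C(a(y)+|x-y|^\vk)$. They excluded the gap for $q\le p+\vk$ and produced one for $p<n<n+\vk<q$. They also observed that a smooth weight need not be better than $\cZ^2$. Borowski \cite{Bor} nevertheless excluded the gap for $a\in C^s$ and $q\le p+s\max\{1,\frac pn\}$, for all $s>0$, by splitting a Muckenhoupt factor off $a$. His argument relies on the product form $a(x)t^q$. The criteria for general integrands either ask $M(\cdot,t)$ to be essentially constant on small balls \cite{BBCLM,BGS,HH,HO}, or rest on a Jensen inequality of Muckenhoupt type, as in \cite{ADKO}. Smoothness in $x$ guarantees neither.

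This leaves two questions. Does smoothness in $x$ remove the gap for a general integrand? Are fractals needed for a gap in which the exponents cross no dimension? We show that the dimensional threshold governs both answers.

Write $s=k+\alpha$ with an integer $k\ge0$ and $\alpha\in(0,1]$, and consider the condition
\begin{equation}\label{eq:smooth}
M(\cdot,t)\in C^k(\Omega),\qquad |D_x^kM(x,t)-D_x^kM(y,t)|\le L_s\,|x-y|^\alpha\,t^q\qquad(x,y\in\Omega,\ t\ge1).
\end{equation}

\begin{theo}\label{theo:main}
\begin{enumerate}
\item[(i)] Let $p>n$ and $s>0$. If $M$ satisfies \eqref{eq:M} and \eqref{eq:smooth} with
\begin{equation}\label{eq:range}
p\le q\le p+s\,\frac{p-1}{n-1},
\end{equation}
then $C_c^\infty(\Omega)$ is dense in $W(\Omega)$ and there is no Lavrentiev gap. In particular, if \eqref{eq:smooth} holds for every $s$, then no restriction on $q$ is needed.
\item[(ii)] Let $1<p<n$. There is $q_0=q_0(n)$ such that for every $q\ge q_0$ the gap \eqref{eq:gap} occurs for a cylinder $\Omega$, a Lipschitz datum $u_0$, and an integrand
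\[
M(x,t)=t^p+a(x,t)\,t^q
\]
satisfying \eqref{eq:M}. Here $a(\cdot,t)$ is a nonnegative polynomial whose degree and coefficients are bounded independently of $t$. In particular, \eqref{eq:smooth} holds for every $s$.
\end{enumerate}
\end{theo}

The range \eqref{eq:range} is optimal for every $s$, by \cite[Theorem~34]{BDS}. Part (i) is proved in \cite{HO} for $s\le1$. For the double phase integrand it can be obtained by combining \cite{Bor} with \cite{HO}. For general $M$ and $s>2$ it appears to be new. Part (ii) shows that the theorem of \cite{Bor} does not extend to general integrands when $p<n$, even to those analytic in $x$.

Part (i) is a case of a result that requires no continuity. We call a set or a function \emph{tame} if it is definable in the o-minimal structure $\R_{\rm an}^{\R}$ of \cite{Mi}. Tame sets are generated from the graphs of polynomials, of real powers on $(0,\infty)$, and of analytic functions restricted to compact cubes, by finite unions, complements, products and projections. They include all semialgebraic sets and all bounded subanalytic sets. The coefficients in the checkerboard examples of \cite{Zh86,ELM,BCFM} are tame, while Cantor sets are not.

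\begin{defi}[Class $\cT^\gamma(\Omega)$, $0<\gamma<1$]\label{def:T}
We write $M\in\cT^\gamma(\Omega)$ if there are a constant $C$ and a tame function $w:\R^m\times(0,1)^n\to[0,\infty)$ with the following property. For every cube $x_0+r(0,1)^n\subset\Omega$ and every $t$ with $1\le t\le r^{\gamma-1}$ there is $\zeta\in\R^m$ such that
\[
w(\zeta,y)\le M(x_0+ry,t)\le C\,w(\zeta,y)\qquad\text{for all }y\in(0,1)^n .
\]
\end{defi}

The parameter $\zeta$ may depend on the cube and on $t$ in an arbitrary way.

\begin{rem}[Examples]\label{rem:T}
\begin{enumerate}
\item The choice $w(\zeta,y)=|\zeta|$ gives the usual local comparability condition. It covers $t^p+a(x)t^q$ with $a\in\cZ^\vk$ and $(1-\gamma)(q-p)\le\vk$.
\item If $M(x,t)=\psi_0(t)+\sum_{i=1}^l a_i(x)\psi_i(t)$ with tame weights $a_i\ge0$, then $M\in\cT^\gamma$ for every $\gamma$. Take as parameters $x_0$, $r$ and the numbers $\psi_i(t)$.
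\item Let $p(\cdot)$ be log-H\"older continuous on each piece of a finite tame partition of $\Omega$. Then $t^{p(x)}\in\cT^\gamma$ for every $\gamma$, because for $1\le t\le1/r$ it is comparable to a constant on each piece of the cube.
\item Conditions \eqref{eq:M} and \eqref{eq:smooth} imply $M\in\cT^\gamma$ whenever $0\le(1-\gamma)(q-p)\le s$. Indeed, let $P$ be the Taylor polynomial of $M(\cdot,t)$ of degree $k$ at the centre of the cube. On the cube, $|M(\cdot,t)-P|\le C_1r^st^q\le C_1t^p$. Hence
\[
M(\cdot,t)\le P+C_1t^p\le(1+2C_1)M(\cdot,t),
\]
and we may take $w(\zeta,y)=|\sum_{|\beta|\le k}\zeta_\beta y^\beta|$.
\end{enumerate}
\end{rem}

\begin{theo}[Density of smooth functions]\label{theo:approx}
Let $M$ satisfy \eqref{eq:M}.
\begin{enumerate}
\item[(i)] If $M\in\cT^\gamma(\Omega)$, then every $u\in W(\Omega)\cap C^{0,\gamma}(\Omega)$ is a limit in $W(\Omega)$ of functions from $C_c^\infty(\Omega)$.
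\item[(ii)] If $p>n$ and $M\in\cT^{\gamma}(\Omega)$ for $\gamma=\frac{p-n}{p-1}$, then $C_c^\infty(\Omega)$ is dense in $W(\Omega)$.
\end{enumerate}
\end{theo}

Thus a composite with subanalytic interfaces and all exponents above $n$ has no gap, however its phases meet. For tame double phase weights we can treat all exponents.

\begin{theo}\label{theo:tame}
Let $1<p<q<\infty$ and $\vk>0$. The following are equivalent.
\begin{enumerate}
\item[(a)] The integrand $t^p+a(x)t^q$ has a Lavrentiev gap for some tame bounded Lipschitz domain $\Omega\subset\R^n$, some tame $a\in\cZ^\vk(\Omega)$, and some $u_0$ of finite energy.
\item[(b)] There is an integer $d\le n$ with $p<d<d+\vk<q$.
\end{enumerate}
\end{theo}

So the example of \cite{BCFM}, with dummy variables added, accounts for all exponents at which a tame weight can produce a gap. We do not settle the case $p=n$ of Theorem~\ref{theo:main}, nor do we find the least $q_0$. Anisotropic integrands are not treated.

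\medskip
Let us describe the methods. We do not mollify, since Jensen's inequality is not available. Instead, a weighted Poincar\'e inequality shows that on each small cube a function of finite energy is close to a set of boundedly many values. A H\"older function cannot stay that close to so few values along a curve at most scales, unless it is nearly constant there. We quantify this by an entropy count, in the spirit of the local entropy averages of \cite{HS}. The result is an approximate upper gradient of bounded energy. Lipschitz approximations are then obtained by minimizing over paths, as in \cite{Ch,EB}.

The counterexample keeps Zhikov's idea of a competitor that jumps at one point. Its transition layer follows a surface with a rational bump at every scale. This allows polynomials of fixed degree to be small on the layer and large on paths through the singular point.

\medskip
\noindent{\bf Organization of the paper.} Section~\ref{sec:prelim} collects notation and quoted results. Theorem~\ref{theo:approx} and Theorem~\ref{theo:main}(i) are proved in Section~\ref{sec:approx}, Theorem~\ref{theo:main}(ii) in Section~\ref{sec:sharp}, and Theorem~\ref{theo:tame} in Section~\ref{sec:tame}. The Poincar\'e inequality is proved in the Appendix.

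\section{Preliminaries}\label{sec:prelim}

We write $f\lesssim g$ if $f\le Cg$, and $f\approx g$ if also $g\lesssim f$. The Musielak--Orlicz space of $M$ is denoted by $L_M$, and $\|v\|_{W(\Omega)}=\|v\|_{L^1}+\|\nabla v\|_{L_M}$. Under \eqref{eq:M} the space $L_M$ is reflexive, and convergence and boundedness in norm agree with their modular versions \cite[Chapter~3]{HH}. Let $H(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $W(\Omega)$. By mollification and dominated convergence, it contains all Lipschitz functions with compact support in $\Omega$. Functions in $W(\Omega)$ are extended by zero.

The gradient of a Sobolev function $u$ vanishes almost everywhere on the preimage of a null set. Therefore, if $0\le f\in L^1$ and $f=0$ on $\{\nabla u=0\}$, then
\begin{equation}\label{eq:ac}
E\mapsto\int_{u^{-1}(E)}f\,dx\quad\text{is an absolutely continuous measure on }\R .
\end{equation}
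The next lemma is due to H\"ast\"o and Ok \cite[Lemma~1.1]{HO}. We include a short proof based on their idea of removing a small set of values.

\begin{lem}\label{lem:HO}
If $p>n$ and $\gamma=\frac{p-n}{p-1}$, then $W(\Omega)\cap C^{0,\gamma}(\Omega)$ is dense in $W(\Omega)$.
\end{lem}

\begin{proof}
Let $u\in W(\Omega)$; it is continuous. Let $\varrho$ be the density of the measure \eqref{eq:ac} for $f=|\nabla u|^p$. Put $E_K=\{\sigma:|\sigma|>1/K,\ \varrho(\sigma)\le K\}$ and $u_K(x)=\int_0^{u(x)}\mathbf 1_{E_K}\,d\sigma$. Then $\nabla u_K=\mathbf 1_{E_K}(u)\nabla u$, so $u_K\to u$ in $W(\Omega)$ by dominated convergence. For a ball $B$ of radius $r$, the set $u(B)$ is an interval. Hence
\[
\int_B|\nabla u_K|^p\,dx\le K\,|u(B)\cap E_K|=K\osc_Bu_K .
\]
Morrey's inequality gives $(\osc_Bu_K)^p\lesssim Kr^{p-n}\osc_Bu_K$, that is, $u_K\in C^{0,\gamma}$.
\end{proof}

From tame geometry we use cell decomposition and its standard consequences \cite{vdD}. One of them is that, in a tame family of maps between subsets of $\R^n$, almost every fibre of each map has at most $A$ points, with $A$ independent of the parameter. We also use three deeper theorems.

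\medskip
\noindent{\bf (T1) Preparation} \cite[Theorem~2.1]{DS}. Let $w_1,\dots,w_l:\R^{m}\times\R\to\R$ be tame. Then $\R^{m+1}$ is covered by finitely many tame sets $S$, on each of which
\[
w_i(z,y)=b_i(z)\,|y-\theta(z)|^{\lambda_i}\,e_i(z,y),\qquad |e_i-1|<\tfrac12 .
\]
Here $\lambda_i\in\R$, the functions $b_i,\theta,e_i$ are tame, and the graph of $\theta$ is disjoint from $S$.

\medskip
\noindent{\bf (T2) Yomdin--Gromov parametrization} \cite[Theorem~2.3 and Section~5]{PW}. Let $X_\zeta\subset[0,1]^l$ be a tame family of sets of dimension $d$. Then there is $A$ such that each $X_\zeta$ is the union of the images of $A$ maps $(0,1)^d\to X_\zeta$ of class $C^1$ with derivatives bounded by $A$. These maps form tame families in $\zeta$.

\medskip
\noindent{\bf (T3) Bi-Lipschitz triviality} \cite{NV,Pa}. Let finitely many bounded tame sets in $\R^m$ be given. Then a large ball containing them has a finite stratification into connected tame $C^2$ manifolds, such that each given set is a union of strata and the following holds. Let $x_0$ be an interior point of the ball, lying in a $j$-dimensional stratum with normal space $N$ at $x_0$. Then there are balls $B\subset\R^j$ and $B'\subset N$ centred at $0$, and a bi-Lipschitz map $h$ of $B\times B'$ onto a neighbourhood of $x_0$. This map satisfies $h(0,z)=x_0+z$, and each $h(B\times\{z\})$ lies in a single stratum.

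\section{Approximation and absence of the gap}\label{sec:approx}

\subsection{Two tools}

A tame weight may disconnect a cube, so it need not support a Poincar\'e inequality. It does support one if a single constant is replaced by boundedly many. The following proposition is proved in the Appendix.

\begin{prop}\label{prop:P}
Let $w:\R^m\times(0,1)^n\to[0,\infty)$ be tame. There is an integer $A$ with the following property. Let $w_\zeta=w(\zeta,\cdot)$ be bounded, let $u\in W^{1,1}\cap L^\infty((0,1)^n)$, and let $t\ge0$. Then there is a nonempty set $V\subset\R$ with at most $A$ elements such that
\[
\int_{(0,1)^n}\big(\dist(u,V)-At\big)_+\,w_\zeta\,dy\le A\int_{(0,1)^n}\big(|\nabla u|-t\big)_+\,w_\zeta\,dy .
\]
\end{prop}

The second tool is one-dimensional. It matters that its conclusion involves the average over the scales, and not the sum.

\begin{lem}\label{lem:entropy}
For $\gamma\in(0,1)$ and an integer $A\ge1$ there are an integer $B\ge2$ and a constant $C$ with the following property. Let $0<\ell\le\ve<1$ and $r_j=\ve B^{-j}$, and let $J\ge\log(1/\ve)$ be an integer. Let $f:[0,\ell]\to\R$ satisfy $|f(a)-f(b)|\le|a-b|^\gamma$, and let $g_0,\dots,g_{J-1}:[0,\ell]\to[1,\infty)$ be integrable. Suppose that for every $j<J$, every interval $I\subset[0,\ell]$ of length at most $r_j$, and every $\lambda>0$ there is $V\subset\R$ with at most $A$ elements such that
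\begin{equation}\label{eq:few}
\dist(f(a),V)\le Ar_j\lambda\qquad\text{whenever }a\in I\text{ and }g_j(a)\le\lambda .
\end{equation}
Then
\[
|f(\ell)-f(0)|\le\ve+\frac CJ\sum_{j<J}\int_0^\ell g_j .
\]
\end{lem}

\begin{proof}
Fix $B$ with $\gamma\log B\ge2+\log(2A+2)$. Write $\Delta(I)=|f(b)-f(a)|$ for $I=[a,b]$, and $\Delta=\Delta([0,\ell])$. We may assume that $\Delta>\ve$.

We construct nested partitions $\cP_0,\dots,\cP_J$ of $[0,\ell]$, the intervals of $\cP_j$ having length at most $r_j$. We also assign masses $0\le\mu(I)\le\Delta(I)$, so that the mass of an interval is the sum of the masses of its children. We start from $\cP_0=\{[0,\ell]\}$ with mass $\Delta$.

\emph{Subdivision.} Let $I=[a,b]\in\cP_j$ and $\lambda=\frac2{r_{j+1}}\int_Ig_j$. Set $a_0=a$. As long as $b-a_i>r_{j+1}$, choose
\[
a_{i+1}\in\big[a_i+\tfrac12r_{j+1},\,a_i+r_{j+1}\big]\quad\text{with}\quad g_j(a_{i+1})\le\lambda,
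\]
and then finish with $b$. This divides $I$ into at most $2B$ children of length at most $r_{j+1}$. By \eqref{eq:few}, the division points, including $a$ and $b$, fall into at most $A+2$ classes, on each of which $f$ oscillates by at most
\[
\sigma:=2Ar_j\lambda=4AB\int_Ig_j .
\]

\emph{Masses.} Start at $a$ and jump to the last division point in its class. If that point is not $b$, move to the next division point, mark the child just crossed, and repeat. No class is used twice. So at most $A+1$ children are marked, and
\[
\Delta(I)\le\sum_{I'\text{ marked}}\Delta(I')+(A+2)\sigma .
\]
Distribute $\mu(I)$ among the children subject to $\mu(I')\le\Delta(I')$, filling the marked ones first. This is possible by the triangle inequality. The unmarked children receive at most $(A+2)\sigma$ in total.

\emph{Entropy.} Put $\pi(I')=\frac1{2A+2}$ for marked children and $\pi(I')=\frac1{4B}$ for the others. Since $\sum\pi(I')\le1$, concavity of the logarithm gives
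\[
\sum_{I'}\mu(I')\log\frac{\mu(I)}{\mu(I')}\le\sum_{I'}\mu(I')\log\frac1{\pi(I')}\le\mu(I)\log(2A+2)+C\int_Ig_j .
\]
Here $C=4A(A+2)B\log(4B)$, and terms with zero mass are omitted. Sum over $I\in\cP_j$ and $j<J$. The left-hand side telescopes, and we get
\[
\sum_{I\in\cP_J}\mu(I)\log\frac\Delta{\mu(I)}\le J\Delta\log(2A+2)+C\sum_{j<J}\int_0^\ell g_j .
\]
For $I\in\cP_J$ we have $\mu(I)\le r_J^\gamma\le B^{-\gamma J}$, while $\Delta>\ve\ge e^{-J}$. So the left-hand side is at least $J\Delta(\gamma\log B-1)$. By the choice of $B$, it follows that $J\Delta\le C\sum_{j<J}\int_0^\ell g_j$.
\end{proof}

\subsection{Approximation}

\begin{proof}[Proof of Theorem~\ref{theo:approx}]
Part (ii) follows from (i) and Lemma~\ref{lem:HO}, so we prove (i). The function $u$ is continuous and vanishes on $\partial\Omega$, and $(u^\pm-\eta)_+\to u^\pm$ in $W(\Omega)$ as $\eta\downarrow0$. Since $H(\Omega)$ is a closed linear space, we may assume that
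\[
u\ge0,\qquad\supp u\Subset\Omega,\qquad|u(x)-u(y)|\le|x-y|^\gamma\ \text{ on }\R^n .
\]
Let $A\ge\sqrt n$ be given by Proposition~\ref{prop:P} for the function $w$ of Definition~\ref{def:T}.

\emph{Step 1: one scale.} Consider the cubes $Q=x_0+3r(0,1)^n$ with $x_0\in r\mathbb Z^n$. Each point lies in at most $3^n$ of them, and each set of diameter at most $r$ lies in one of them. Let $r$ be so small that the cubes meeting $\supp u$ are contained in $\Omega$. For every such cube $Q$ of the grid and every $t\in\{1,2,4,\dots\}$ we choose a set $V_{Q,t}$ of at most $A$ numbers so that
\[
E_{Q,t}:=\{x\in Q:\ \dist(u(x),V_{Q,t})>6Art\}
\]
satisfies
\begin{equation}\label{eq:E}
\int_{E_{Q,t}}M(x,t)\,dx\lesssim\int_{Q\cap\Omega}\frac{M(x,t)}t\,(|\nabla u|-t)_+\,dx .
\end{equation}
If $Q$ misses $\supp u$, or if $t>(3r)^{\gamma-1}$, then $\osc_Qu\le3\sqrt n\,rt$. In this case one value of $u$ on $Q$ serves as $V_{Q,t}$, and $E_{Q,t}=\emptyset$. Otherwise apply Proposition~\ref{prop:P} to $y\mapsto u(x_0+3ry)/(3r)$ and to the weight that Definition~\ref{def:T} attaches to $Q$ and $t$. Chebyshev's inequality then gives \eqref{eq:E}.

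Let $g_r(x)$ be the largest $t$ such that $x\in E_{Q,t}$ for some $Q$, and let $g_r(x)=1$ if there is none. This is a bounded Borel function on $\R^n$. By \eqref{eq:M}, the quotient $M(x,t)/t$ grows geometrically along dyadic $t$. Summing \eqref{eq:E} over $Q$ and $t$, we obtain
\begin{equation}\label{eq:gr}
\int_\Omega M(x,g_r)\,dx\le L|\Omega|+C\int_\Omega|\nabla u|\sum_{t<|\nabla u|}\frac{M(x,t)}t\,dx\le L|\Omega|+C\,\cF[u],
\end{equation}
with $C$ independent of $r$. Moreover, for $\lambda\ge1$ and the dyadic $t\in(\lambda,2\lambda]$ we have
\begin{equation}\label{eq:few2}
\dist(u(x),V_{Q,t})\le12Ar\lambda\qquad\text{whenever }x\in Q\text{ and }g_r(x)\le\lambda .
\end{equation}

\emph{Step 2: averaging over scales.} Let $B$ and $C$ be given by Lemma~\ref{lem:entropy} for $\gamma$ and $12A$. For small $\ve>0$ put
\[
J=\lceil\log(1/\ve)\rceil,\qquad r_j=\ve B^{-j},\qquad G_\ve=\frac{C+1}J\sum_{j<J}g_{r_j}.
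\]
Each $G_\ve$ is a bounded function. By \eqref{eq:gr} and convexity, the family $(G_\ve)$ is bounded in $L_M(\Omega)$.

Let $\Gamma$ be a polygonal path from $y$ to $x$ of length $\ell$, parametrized by arc length. Cut it into at most $1+\ell/\ve$ arcs of length at most $\ve$. By \eqref{eq:few2}, Lemma~\ref{lem:entropy} applies on each arc to $u\circ\Gamma$ and the functions $g_{r_j}\circ\Gamma$. Adding up and using $g_{r_j}\ge1$, we get
\begin{equation}\label{eq:ug}
|u(x)-u(y)|\le\ve+\ell+\frac CJ\sum_{j<J}\int_\Gamma g_{r_j}\,ds\le\ve+\int_\Gamma G_\ve\,ds .
\end{equation}

\emph{Step 3: Lipschitz approximations.} Define
\[
u_\ve(x)=\inf\Big\{u(y)+\int_\Gamma G_\ve\,ds:\ y\in\R^n,\ \Gamma\text{ a polygonal path from }y\text{ to }x\Big\}.
\]
The constant path shows that $u_\ve\le u$, and \eqref{eq:ug} gives $u_\ve\ge(u-\ve)_+$. So $\supp u_\ve\subset\supp u$, and $u_\ve\to u$ uniformly. Appending a segment to a path gives
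\[
|u_\ve(x)-u_\ve(x')|\le\int_{[x,x']}G_\ve\,ds .
\]
Hence $u_\ve$ is Lipschitz and belongs to $H(\Omega)$. Lebesgue differentiation on coordinate lines gives $|\partial_iu_\ve|\le G_\ve$ almost everywhere. Thus $(\nabla u_\ve)$ is bounded in the reflexive space $L_M$, and so it converges weakly to $\nabla u$. By Mazur's lemma, $u\in H(\Omega)$.
\end{proof}

\subsection{Absence of the gap}

Density in norm excludes the gap for every functional controlled by $\cF$, convex or not. Let
\[
\cG[u]=\int_\Omega G(x,u,\nabla u)\,dx,\qquad|G(x,z,\xi)|\le C\,M(x,|\xi|)+\Lambda(x),
\]
where $G$ is a Carath\'eodory function and $\Lambda\in L^1(\Omega)$.

\begin{theo}\label{theo:G}
Let $M\in\cT^\gamma(\Omega)$ satisfy \eqref{eq:M}, and let $\cF[u_0]<\infty$. Then
\[
\inf_{v\in u_0+(W(\Omega)\cap C^{0,\gamma}(\Omega))}\cG[v]=\inf_{v\in u_0+C_c^\infty(\Omega)}\cG[v].
\]
If $p>n$ and $\gamma=\frac{p-n}{p-1}$, both sides equal the infimum of $\cG$ over $u_0+W(\Omega)$.
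\end{theo}

\begin{proof}
If $v_i\to v$ in $W(\Omega)$, then the functions $M(x,|\nabla u_0+\nabla v_i|)$ are uniformly integrable. By Vitali's theorem, $\cG[u_0+v_i]\to\cG[u_0+v]$. The claims now follow from Theorem~\ref{theo:approx}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}(i)]
For $\gamma=\frac{p-n}{p-1}$, condition \eqref{eq:range} reads $0\le(1-\gamma)(q-p)\le s$. So $M\in\cT^\gamma(\Omega)$ by Remark~\ref{rem:T}(4), and Theorems~\ref{theo:approx} and~\ref{theo:G} apply.
\end{proof}

These results also hold for vector-valued maps, since the components can be approximated separately.

\section{Sharpness}\label{sec:sharp}

In this section we prove Theorem~\ref{theo:main}(ii). Fix $1<p<n$ and put
\[
N=20n+1,\qquad D=78N\sum_{i=0}^5401^i,\qquad q_0=11D+10n+1 .
\]
These values are not optimized. Let $q\ge q_0$. Throughout, $k\ge k_0$ are integers and $k_0$ is large. Implicit constants depend only on $n,p,q$, and in particular not on $k$ or $k_0$. We write $x=(x',x_n)$ and $r=|x'|$.

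\medskip
\noindent\emph{Scales.} Let $\rho_s=2^{-s^2}$ for real $s>0$, and let $\tau=\tau_k=4^{-k}$. Then
\begin{equation}\label{eq:rho}
\rho_{k+\sigma}\approx\rho_k\tau^\sigma\qquad\text{for }|\sigma|\le20 .
\end{equation}
Define $\delta$ by $\delta(\rho_s)=\rho_{s+8}$ and $\delta(0)=0$. At $r=\rho_s$ we have $r\delta'(r)/\delta(r)=1+8/s$. Hence, for small $r$, we have $0<\delta'\le1$, and both $\delta(r)/r$ and $r^2/\delta(r)$ are increasing. Since $p<n$ and $r\delta'/\delta\to1$ as $r\to0$, for small $R$ we also have
\begin{equation}\label{eq:int}
\int_0^R\delta(r)^{1-p}r^{n-2}\,dr\lesssim\delta(R)^{1-p}R^{n-1}.
\end{equation}

\medskip
\noindent\emph{The domain and the competitor.} Let $\Omega=\{r<\rho_{k_0-1/2},\ |x_n|<\rho_{k_0-1/2}\}$, and let
\[
h=\sum_{i\ge1}h_i,\qquad h_i(r)=\frac{\rho_ir^2}{r^2+\rho_i^2}=\rho_i-\frac{\rho_i}{1+r^2/\rho_i^2}.
\]
Since $0\le h_i'(r)\le2\min\{r/\rho_i,\rho_i/r\}$, the function $h$ is Lipschitz and $0\le h(r)\lesssim r$. Define
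\[
u_*(x)=\max\Big\{-1,\min\Big\{1,\frac{x_n-h(r)}{\delta(r)}\Big\}\Big\},\qquad S=\{|x_n-h(r)|\le\delta(r)\}.
\]
The function $u_*$ is bounded, and locally Lipschitz away from the origin, with $|\nabla u_*|\lesssim\delta(r)^{-1}\mathbf 1_S$. By \eqref{eq:int}, it belongs to $W^{1,p}$ in a fixed neighbourhood of the origin. On the sets
\[
E_k=\{\rho_{k+1/2}\le|x_n|\le\rho_{k-1/2},\ r\le\delta(|x_n|)\}
\]
we have $r\le\rho_{k+7}$, and therefore $u_*=\operatorname{sign}x_n$.

\begin{lem}\label{lem:poly}
There are polynomials $a_k\ge0$ of degree at most $D$ such that, with $R_k=\rho_{k-10}$,
\begin{align}
a_k&\gtrsim\rho_k^{-n}2^{kN}&&\text{on }E_k,\label{eq:a1}\\
a_k&\lesssim\rho_k^{-n}2^{-kN}&&\text{on }S\cap\{r\le R_k\},\label{eq:a2}\\
a_k&\lesssim\rho_k^{-n}(1+|x|/\rho_{k+1})^D&&\text{on }\R^n.\label{eq:a3}
\end{align}
\end{lem}

\begin{proof}
Fix $k$. For $j\in\{k+1,k-1,\dots,k-9\}$ let
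\[
Q_j(x)=\frac1{\rho_j}\Big(x_n-\sum_{i=k-18}^{j-1}h_i(r)-\sum_{i\ge j}\rho_i\Big)\prod_{i=k-18}^{j-1}\Big(1+\frac{r^2}{\rho_i^2}\Big).
\]
This is a polynomial in $x$ of degree at most $39$, and $|Q_j|\lesssim(1+|x|/\rho_{k+1})^{39}$. Set
\[
P=\prod_{i=0}^5Q_{k+1-2i}^{\,401^i},\qquad a_k=\rho_k^{-n}2^{-kN}P^{2N}.
\]
The bound on the degree and \eqref{eq:a3} follow at once.

On $E_k$, the first bracket in $Q_j$ has absolute value at least $\rho_j/2$ if $j\le k-1$, and at least $\rho_{k+1/2}/2$ if $j=k+1$. So $|P|\gtrsim\rho_{k+1/2}/\rho_{k+1}\ge2^k$ there, which gives \eqref{eq:a1}.

For \eqref{eq:a2} we show that $|P|\lesssim1$ on $S\cap\{r\le R_k\}$. The first bracket in $Q_j$ equals
\[
\big(x_n-h(r)\big)+\sum_{i\le k-19}h_i(r)-\sum_{i\ge j}\frac{\rho_i}{1+r^2/\rho_i^2}.
\]
The middle term is at most $2r^2/\rho_{k-19}\lesssim\delta(r)$, because $r^2/\delta(r)\le R_k^2/\delta(R_k)\approx\rho_{k-18}$. Hence
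\[
|Q_j|\lesssim\Big(\frac{\delta(r)}{\rho_j}+\frac1{1+r^2/\rho_j^2}\Big)\prod_{i=k-18}^{j-1}\Big(1+\frac{r^2}{\rho_i^2}\Big).
\]
By \eqref{eq:rho}, the right-hand side is always $\lesssim\tau^{-3}(\tau^{-20})^{19}$, and it is $\lesssim1$ for $r\le\rho_j$. For $r=\rho_{j-z}$ with $0\le z\le\frac52$ it is comparable to
\[
(\tau^{8-z}+\tau^{2z})\,\tau^{-2(z-1)_+-2(z-2)_+}\approx\tau^{\min\{2z,\,2,\,6-2z\}}.
\]
Therefore, on $S\cap\{r\le R_k\}$,
\[
|Q_j|\lesssim\tau^{-400}\ \text{ always},\qquad|Q_j|\lesssim1\ \text{ if }r\le\rho_{j-5/2},\qquad|Q_j|\lesssim\tau\ \text{ if }\rho_{j-1/2}\le r\le\rho_{j-5/2}.
\]
If $r\le\rho_{k+1/2}$, all factors of $P$ are bounded. Otherwise $\rho_{j-1/2}\le r\le\rho_{j-5/2}$ for some $j=k+1-2i$ with $0\le i\le5$. The factors $Q_{j'}$ with $j'<j$ are then bounded. The remaining factors contribute at most a constant times $\tau$ raised to the power
\[
401^i-400\sum_{i'<i}401^{i'}=1 .\qedhere
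\]
\end{proof}

\noindent\emph{The integrand.} Put
\[
\psi(t)=\int_0^t\frac{\sigma^{q-1}}{1+\sigma^{q-p}}\,d\sigma,\qquad M(x,t)=t^p+\sum_{k\ge k_0}a_k(x)\,\psi(\rho_{k-1}t).
\]
Then
\[
\psi(t)\le\min\{t^p,t^q\},\qquad t\le1+2\psi(t),\qquad p-1\le\frac{t\psi''(t)}{\psi'(t)}\le q-1 .
\]
By \eqref{eq:a3}, the coefficients of $a_k$ are $\lesssim\rho_k^{-n}\rho_{k+1}^{-D}$. Since $q>D+n$, we have $\sum_k\rho_k^{-n}\rho_{k+1}^{-D}\rho_{k-1}^q<\infty$. So $M$ has the form stated in Theorem~\ref{theo:main}(ii). Moreover, $p-1\le t\,\partial_t^2M/\partial_tM\le q-1$. Hence $M(x,\cdot)$ is convex, $2^pM(x,t)\le M(x,2t)\le2^qM(x,t)$, and \eqref{eq:M} holds.

\begin{lem}\label{lem:upper}
We have $\cF[u_*]\to0$ as $k_0\to\infty$.
\end{lem}

\begin{proof}
Since $\Omega$ shrinks to the origin, $\int_\Omega|\nabla u_*|^p\,dx\to0$. For the $k$-th term of the sum, \eqref{eq:a2}, \eqref{eq:int} and $\psi(t)\le t^p$ give
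\[
\int_{\Omega\cap\{r\le R_k\}}a_k\,\psi(\rho_{k-1}|\nabla u_*|)\,dx\lesssim2^{-kN}\rho_k^{-n}\rho_{k-1}^p\,\rho_{k-2}^{1-p}\,\rho_{k-10}^{n-1}\lesssim2^{-kN}\tau^{-10n}=2^{-k}.
\]
On $S\cap\Omega\cap\{r>R_k\}$ we have $|x|\lesssim r$ and $\delta(r)\ge\rho_{k-2}\,r/R_k$. Thus
\[
\rho_{k-1}|\nabla u_*|\lesssim\tau R_k/r,\qquad1+|x|/\rho_{k+1}\lesssim\tau^{-11}r/R_k .
\]
Now use \eqref{eq:a3} and $\psi(t)\le t^q$, and substitute $r=R_k\sigma$. This gives
\[
\int_{\Omega\cap\{r>R_k\}}a_k\,\psi(\rho_{k-1}|\nabla u_*|)\,dx\lesssim\tau^{q-11D-10n}\int_1^\infty\sigma^{D+n-1-q}\,d\sigma\lesssim4^{-k}.
\]
The sum over $k\ge k_0$ is $\lesssim2^{-k_0}$.
\end{proof}

\begin{lem}\label{lem:lower}
If $k_0$ is large, then $\cF[v]\gtrsim1$ for every Lipschitz function $v$ with $v=u_*$ on $\partial\Omega$.
\end{lem}

\begin{proof}
For $y\in\R^{n-1}$ with $|y|<1$, consider the curve $\sigma\mapsto(\delta(|\sigma|)y,\sigma)$, $|\sigma|\le\rho_{k_0-1/2}$. It passes through the origin, has speed at most $\sqrt2$, and $v$ takes the values $-1$ and $1$ at its ends. Integrating over $y$, we get
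\[
1\lesssim\sum_{k\ge k_0}\int_{E_k}\frac{|\nabla v|}{\delta(|x_n|)^{n-1}}\,dx\le\sum_{k\ge k_0}\int_{E_k}\frac{1+2\psi(\rho_{k-1}|\nabla v|)}{\rho_{k-1}\,\delta(|x_n|)^{n-1}}\,dx .
\]
The term $1$ in the numerator contributes $\lesssim\rho_{k-1/2}/\rho_{k-1}\approx2^{-k}$. On $E_k$, by \eqref{eq:a1},
\[
\frac1{\rho_{k-1}\,\delta(|x_n|)^{n-1}}\le\rho_{k+9}^{-n}\approx\rho_k^{-n}2^{18nk}\lesssim a_k .
\]
Therefore $1\lesssim2^{-k_0}+\cF[v]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}(ii)]
Take $\eta\in C_c^\infty(\Omega)$ equal to $1$ near the origin, and let $u_0=(1-\eta)u_*$. Then $u_0$ is Lipschitz and $u_*\in u_0+W(\Omega)$. For large $k_0$, Lemmas~\ref{lem:upper} and~\ref{lem:lower} give \eqref{eq:gap}.
\end{proof}

By Remark~\ref{rem:T}(4) and Theorem~\ref{theo:G}, the minimizer of this problem belongs to no class $C^{0,\gamma}(\Omega)$.

\section{Tame weights and arbitrary exponents}\label{sec:tame}

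Here $M(x,t)=t^p+a(x)t^q$, and we prove Theorem~\ref{theo:tame}.

\subsection{Presence of the gap}

Assume (b), so that $d\ge2$. By \cite[Section~4]{BCFM}, there is a gap on the unit ball $B^d\subset\R^d$ for the tame weight
\[
a(z)=\big((z_d^2-z_1^2-\dots-z_{d-1}^2)_+/|z|\big)^\vk\in\cZ^\vk .
\]
It is produced by a Lipschitz datum $u_0$ and a bounded competitor $u_1$. If $d=n$, we are done.

If $d<n$, use the same $a$ and $u_0$ on $(-R,R)^{n-d}\times B^d$. Let $\chi(y)$ be a cut-off in $(-R,R)^{n-d}$ that equals $1$ on $(1-R,R-1)^{n-d}$. The energy of $u_0+\chi(y)(u_1-u_0)$ is at most $(2R)^{n-d}$ times the energy of $u_1$ on $B^d$, plus $O(R^{n-d-1})$. By Fubini's theorem, the infimum over smooth perturbations of $u_0$ is at least $(2R)^{n-d}$ times the corresponding infimum on $B^d$. So the gap persists for large $R$.

\subsection{Absence of the gap}

Assume that (b) fails, and let $\Omega$ and $a\in\cZ^\vk(\Omega)$ be tame. We show that $H(\Omega)=W(\Omega)$.

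Let $E\subset\R^{n+1}$ be the closure of the graph of $a^{1/\vk}$. Since $a^{1/\vk}\in\cZ^1(\Omega)$, we have $a(x)\approx\dist((x,0),E)^\vk$ in $\Omega$. We replace $a$ by the latter function, which is defined on $\R^n$. Identify $\R^n$ with $\R^n\times\{0\}$, and apply (T3) to $E$, $\Omega$, $\overline\Omega$ and a ball of $\R^n$ containing $\overline\Omega$ in its interior.

Let $X_j$ be the union of the strata in $\overline\Omega$ of dimension at most $j$; it is compact. Let $W_j$ consist of the bounded functions in $W(\Omega)$ that vanish near $X_j$. Then $W_n=\{0\}$, and $W_{-1}$ is dense in $W(\Omega)$ by truncation. So it suffices to prove that
\[
W_{j-1}\subset\overline{H(\Omega)+W_j}\qquad\text{for }0\le j\le n .
\]
By a partition of unity, we need only treat a bounded $u\in W(\Omega)$ supported in a small neighbourhood of a point $x_0\in X_j\setminus X_{j-1}$. If $a(x_0)>0$, then $u\in W_0^{1,q}(\Omega)\subset H(\Omega)$. So assume that $a(x_0)=0$, that is, $x_0\in E$.

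\emph{Reduction to products.} Put $d=n-j$. The map $h$ of (T3) turns $E$, $\Omega$ and $\R^n$ into products with $B$. Its restriction gives bi-Lipschitz coordinates $(y,z)\in\R^j\times\R^d$ on a neighbourhood of $x_0$ in $\R^n$. In these coordinates, near the origin,
\[
X_j=\{z=0\},\qquad\Omega=\{z\in\Omega_0\},\qquad a\approx a_0(z)\le|z|^\vk .
\]
Here $a_0^{1/\vk}$ is the distance to the normal slice of $E$.

With the weight $a_0$, translations in $y$ are isometries and depend continuously on the shift. Hence the Fej\'er means of $u$ in $y$, multiplied by a fixed cut-off in $y$, converge to $u$. These functions are finite sums of products $\phi(y)v(z)$ with $\phi\in C_c^\infty$. Each $v$ is bounded, is supported in the chart, vanishes outside $\Omega_0$, and has finite energy by Jensen's inequality. If $d=0$, the product is Lipschitz with compact support in $\Omega$, so let $d\ge1$.

It is enough to approximate $v$ by functions $v_r$ of the same kind that equal a constant $c_r$ near $z=0$. We require $v_r\to v$ boundedly almost everywhere, and $\nabla v_r\to\nabla v$ in the energy norm. Indeed, if $0\notin\Omega_0$, we shall have $c_r=0$, so that $\phi v_r\in W_j$. If $0\in\Omega_0$, take $\eta\in C_c^\infty(\Omega_0)$ equal to $1$ near $0$. Then
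\[
\phi v_r=c_r\phi\eta+\phi\,(v_r-c_r\eta)\in H(\Omega)+W_j .
\]

\emph{The case $d>p$.} Since (b) fails, $q\le d+\vk$. Let $\eta_r$ be the logarithmic cut-off which equals $1$ for $|z|\le r^2$ and $0$ for $|z|\ge r$, with $|\nabla\eta_r|=(|z|\log\frac1r)^{-1}$ in between. Then
\[
\int\big(|\nabla\eta_r|^p+|z|^\vk|\nabla\eta_r|^q\big)\,dz\lesssim r^{d-p}+\big(\log\tfrac1r\big)^{1-q}\to0,
\]
and we take $v_r=(1-\eta_r)v$.

\emph{The case $d\le p$.} We claim that there are radii $r\to0$ and closed intervals $I_r\supset v(\partial B_r)$ such that $|I_r|\to0$, and such that $0\in I_r$ if $0\notin\Omega_0$. For $d=1$ this follows from the continuity of $v$. For $d\ge2$, Morrey's inequality on spheres gives
\[
\int_0^\infty(\osc_{\partial B_r}v)^d\,\frac{dr}r\lesssim\int|\nabla v|^d\,dz<\infty .
\]
If $0\notin\Omega_0$, the complement of $\Omega_0$ has positive lower density at $0$, because $\Omega$ is Lipschitz. The radii for which $v$ has a zero on $\partial B_r$ then have infinite measure $dr/r$ near $0$. This proves the claim.

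Let $T_r(\sigma)=\int_0^\sigma\mathbf 1_{\R\setminus I_r}$, and let $c_r$ be the constant value of $T_r$ on $I_r$. Put $v_r=T_r(v)$ outside $B_r$ and $v_r=c_r$ in $B_r$. The traces on $\partial B_r$ agree, and
\[
\nabla v-\nabla v_r=\mathbf 1_{B_r\cup v^{-1}(I_r)}\nabla v .
\]
The energy of this difference tends to zero by \eqref{eq:ac}. This completes the proof of Theorem~\ref{theo:tame}.\qed

\appendix
\section{Appendix: proof of Proposition~\ref{prop:P}}

We first reduce the weight to a monomial, in the spirit of the parametrizations of \cite{CPW}. We then prove an inequality that is related to isoperimetry for log-concave measures \cite{KLS}. For the Poincar\'e inequality on a fixed subanalytic domain, see \cite{VV}.

A \emph{monomial} is a function $cy_1^{\lambda_1}\cdots y_n^{\lambda_n}$ with $c\ge0$ and $\lambda_i\in\R$. An open set $U\subset(0,1)^n$ is \emph{log-convex} if its image under the coordinatewise logarithm is convex.

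\begin{lem}\label{lem:mono}
Let $w_1,\dots,w_l:\R^m\times(0,1)^n\to[0,\infty)$ be tame. There is a constant $A$ such that for every $\zeta$ one can find at most $A$ pairs $(U,\Phi)$ with the following properties. Each $U$ is log-convex, each $\Phi:U\to(0,1)^n$ is $C^1$ with $|D\Phi|\le A$, and
\begin{enumerate}
\item[(a)] the sets $\Phi(U)$ cover almost all of $(0,1)^n$;
\item[(b)] $\int_U(G\circ\Phi)|\det D\Phi|\le A\int_{(0,1)^n}G$ for every Borel function $G\ge0$;
\item[(c)] each of the functions $w_i(\zeta,\Phi(\cdot))$ and $|\det D\Phi|$ lies between $\mu$ and $A\mu$ on $U$, for some monomial $\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. All constants below are independent of $\zeta$, which we omit from the notation.

Apply (T1) in the variable $x_n$, and then cell decomposition. Up to a null set, the cube becomes a union of boundedly many bands
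\[
\big\{\big(x',\,f(x')+y_n(g(x')-f(x'))\big):\ x'\in O,\ 0<y_n<1\big\},
\]
on each of which $w_i\approx b_i(x')|x_n-\theta(x')|^{\lambda_i}$. Here $O\subset(0,1)^{n-1}$ is open, $f\ne g$ take values in $[0,1]$, and all the data are tame jointly with $\zeta$. The number $\theta(x')$ does not lie strictly between $f(x')$ and $g(x')$. We let $f$ denote the endpoint nearer to $\theta$, so that
\begin{equation}\label{eq:theta}
|x_n-\theta|=|f-\theta|+y_n|g-f| .
\end{equation}

Apply (T2) to the graph of $(f,g)$ over $O$. It covers $O$ by the images of boundedly many tame maps $\psi:(0,1)^{n-1}\to O$ such that $\psi$, $f\circ\psi$ and $g\circ\psi$ are $C^1$ with bounded derivatives. Almost every fibre of $\psi$ has boundedly many points. So $\psi$ has property (b), by the area formula.

Now apply the inductive hypothesis to the functions
\[
b_i\circ\psi,\qquad|\det D\psi|,\qquad|f-\theta|\circ\psi,\qquad|g-f|\circ\psi .
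\]
For each resulting pair $(U',\Phi')$ put $\Psi=\psi\circ\Phi'$, and define on $U'\times(0,1)$
\[
\Phi(y',y_n)=\big(\Psi(y'),\ (1-y_n)f(\Psi(y'))+y_n\,g(\Psi(y'))\big).
\]
These maps have bounded derivatives. They satisfy (a), because $\psi$ maps null sets to null sets. The Jacobian $|\det D\Phi|=|\det D\Psi|\,(|g-f|\circ\Psi)$ is comparable to a monomial, and (b) follows by integrating first in $y_n$.

By \eqref{eq:theta}, $|x_n-\theta|\circ\Phi\approx\mu_0(y')+y_n\mu_1(y')$ for monomials $\mu_0\ge0$ and $\mu_1>0$. Split $U'\times(0,1)$, up to a null set, into the parts where $\mu_0<y_n\mu_1$ and where $\mu_0>y_n\mu_1$. Both parts are log-convex, and (c) holds on each.
\end{proof}

For $y,\bar y\in(0,1)^n$, let $\Gamma(y,\bar y)$ be the curve with coordinates $y_i^{1-\sigma}\bar y_i^{\,\sigma}$, $0\le\sigma\le1$. Its coordinates are monotone, so its length is at most $n$.

\begin{lem}\label{lem:logconvex}
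If $U$ is log-convex, $\mu$ is a monomial, and $G\ge0$ is a Borel function, then
\[
\int_U\int_U\Big(\int_{\Gamma(y,\bar y)}G\,ds\Big)\mu(y)\mu(\bar y)\,dy\,d\bar y\le C(n)\int_U\mu\,dy\int_UG\mu\,dy .
\]
\end{lem}

\begin{proof}
Substitute $y_i=e^{-z_i}$. Then $U$ becomes a convex set $K\subset(0,\infty)^n$, and the curves become segments. The measure $\mu\,dy$ becomes $\nu(z)\,dz$, where $\nu(z)=ce^{b\cdot z}\mathbf 1_K(z)$. Motion through $z$ in a unit direction $\theta$ has speed at most $v(z,\theta)=\sum_i|\theta_i|e^{-z_i}$ in the variable $y$. By polar coordinates, the left-hand side is at most
\[
\int_KG\int_{S^{n-1}}v(z,\theta)\,I(z,\theta)\,d\theta\,dz,\qquad I(z,\theta)=\int_0^\infty\!\!\int_0^\infty\nu(z+t\theta)\,\nu(z-t'\theta)\,(t+t')^{n-1}\,dt\,dt'.
\]
Let $\ell=\sup\{t:z\pm t\theta\in K\}$. Then $\ell|\theta_i|\le z_i$ for each $i$, and so
\[
\ell\,v(z,\theta)\le\sum_iz_ie^{-z_i}\le n .
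\]
It therefore suffices to prove that
\begin{equation}\label{eq:I}
I(z,\theta)\le C(n)\,\ell\,\nu(z)\int_\R\nu(z+\sigma\theta)\,|\sigma|^{n-1}\,d\sigma,
\end{equation}
since integrating the last integral over $\theta$ gives $2\int\nu$.

By symmetry we may restrict $I$ to the region $t'\le t$. Where the integrand is nonzero we then have $t'<\ell$. With $\sigma=t-t'$, the integrand there equals $\nu(z)\,\nu(z+\sigma\theta)\,(\sigma+2t')^{n-1}$. If $\sigma\ge t'$, bound the last factor by $(3\sigma)^{n-1}$ and integrate over $t'\in(0,\ell)$. If $\sigma<t'$, bound it by $(3t')^{n-1}$, use
\[
\nu(z+\sigma\theta)\le\nu(z+t'\theta)+\nu(z-t'\theta),
\]
and integrate over $\sigma\in(0,\ell)$. Both parts are bounded by the right-hand side of \eqref{eq:I}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:P}]
Suppose first that $u\in C^1([0,1]^n)$. Take $A$ and a pair $(U,\Phi)$ from Lemma~\ref{lem:mono}, applied to $w$. By (b) and (c), the function $(w_\zeta\circ\Phi)|\det D\Phi|$ is comparable to a monomial $\mu$ that is integrable on $U$. If $\mu=0$, then $w_\zeta=0$ almost everywhere on $\Phi(U)$, and this pair can be ignored.

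Otherwise put $v=u\circ\Phi$ and $G=(|\nabla u|-t)_+\circ\Phi$. Then $|\nabla v|\le At+AG$, and hence
\[
\big(|v(y)-v(\bar y)|-nAt\big)_+\le A\int_{\Gamma(y,\bar y)}G\,ds .
\]
By Lemma~\ref{lem:logconvex} there is $\bar y\in U$ such that $c=v(\bar y)$ satisfies
\[
\int_U\big(|v-c|-nAt\big)_+\,\mu\,dy\lesssim\int_UG\mu\,dy .
\]
Using the area formula on the left and (b) on the right, we get
\[
\int_{\Phi(U)}\big(|u-c|-nAt\big)_+\,w_\zeta\,dx\lesssim\int_{(0,1)^n}(|\nabla u|-t)_+\,w_\zeta\,dx .
\]
Let $V$ consist of $u(0)$ and the numbers $c$ obtained in this way. By (a), the proposition holds with a larger constant $A$.

A general $u$ is a limit in $W^{1,1}$ of uniformly bounded $C^1$ functions. Their sets $V$ consist of boundedly many uniformly bounded numbers, so they converge along a subsequence. Since $w_\zeta$ is bounded, the inequality passes to the limit.
\end{proof}

\begin{thebibliography}{99}\small

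\bibitem{ADKO} D.~Adamadze, L.~Diening, T.~Kopaliani, J.~Ok, Double phase meets Muckenhoupt, arXiv:2601.20736.

\bibitem{BDS} A.~Kh.~Balci, L.~Diening, M.~Surnachev, New examples on Lavrentiev gap using fractals, \emph{Calc. Var. Partial Differential Equations} 59 (2020); arXiv:1906.04639.

\bibitem{Bor} M.~Borowski, Smoothness of weight sharply discards Lavrentiev's gap for double phase functionals, arXiv:2509.06567.

\bibitem{BBCLM} M.~Borowski, P.~Bousquet, I.~Chlebicka, B.~Lledos, B.~Miasojedow, Discarding Lavrentiev's gap in non-autonomous and non-convex variational problems, arXiv:2410.14995.

\bibitem{BCFM} M.~Borowski, I.~Chlebicka, F.~De Filippis, B.~Miasojedow, Absence and presence of Lavrentiev's phenomenon for double phase functionals upon every choice of exponents, \emph{Calc. Var. Partial Differential Equations} 63 (2024); arXiv:2303.05877.

\bibitem{BGS} M.~Bul\'\i\v cek, P.~Gwiazda, J.~Skrzeczkowski, On a range of exponents for absence of Lavrentiev phenomenon for double phase functionals, \emph{Arch. Ration. Mech. Anal.} 246 (2022).

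\bibitem{Ch} J.~Cheeger, Differentiability of Lipschitz functions on metric measure spaces, \emph{Geom. Funct. Anal.} 9 (1999).

\bibitem{CPW} R.~Cluckers, J.~Pila, A.~Wilkie, Uniform parameterization of subanalytic sets and Diophantine applications, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 53 (2020).

\bibitem{vdD} L.~van den Dries, \emph{Tame Topology and O-minimal Structures}, Cambridge University Press, 1998.

\bibitem{DS} L.~van den Dries, P.~Speissegger, O-minimal preparation theorems, in \emph{Model Theory and Applications}, Quad. Mat. 11, 2002.

\bibitem{EB} S.~Eriksson-Bique, Density of Lipschitz functions in energy, \emph{Calc. Var. Partial Differential Equations} 62 (2023).

\bibitem{ELM} L.~Esposito, F.~Leonetti, G.~Mingione, Sharp regularity for functionals with $(p,q)$ growth, \emph{J. Differential Equations} 204 (2004).

\bibitem{HH} P.~Harjulehto, P.~H\"ast\"o, \emph{Orlicz Spaces and Generalized Orlicz Spaces}, Lecture Notes in Math. 2236, Springer, 2019.

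\bibitem{HO} P.~H\"ast\"o, J.~Ok, Optimal approximation results for non-standard growth functionals in the super-dimensional case, arXiv:2611.15428.

\bibitem{HS} M.~Hochman, P.~Shmerkin, Local entropy averages and projections of fractal measures, \emph{Ann. of Math.} 175 (2012).

\bibitem{KLS} R.~Kannan, L.~Lov\'asz, M.~Simonovits, Isoperimetric problems for convex bodies and a localization lemma, \emph{Discrete Comput. Geom.} 13 (1995).

\bibitem{Mi} C.~Miller, Expansions of the real field with power functions, \emph{Ann. Pure Appl. Logic} 68 (1994).

\bibitem{NV} N.~Nguyen, G.~Valette, Lipschitz stratifications in o-minimal structures, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 49 (2016).

\bibitem{Pa} A.~Parusi\'nski, Lipschitz stratification of subanalytic sets, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 27 (1994).

\bibitem{PW} J.~Pila, A.~J.~Wilkie, The rational points of a definable set, \emph{Duke Math. J.} 133 (2006).

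\bibitem{VV} A.~Valette, G.~Valette, Poincar\'e inequality on subanalytic sets, \emph{J. Geom. Anal.} 31 (2021).

\bibitem{Zh86} V.~V.~Zhikov, Averaging of functionals of the calculus of variations and elasticity theory, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 50 (1986).

\bibitem{Zh95} V.~V.~Zhikov, On Lavrentiev's phenomenon, \emph{Russian J. Math. Phys.} 3 (1995).

\end{thebibliography}
\end{document}
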